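\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,microtype,enumerate,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathsf S}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sharp stability exponents for optimal transport\\from BV sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal H\"older exponent for the stability of quadratic
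optimal transport maps over all sources on $\R^d$, $d\geq2$, that have a BV
density and a finite moment of order $k\in[2,\infty]$. If one target is
bounded, the exponent in $W_2$ is
\[
\frac{(k+1)d-1}{(k+1)(4d-1)-1}.
\]
This exceeds the previously known value $1/4$ for every $k>2$. For compactly
supported sources it equals $d/(4d-1)$, hence $2/7$ in the plane. No
convexity, connectedness or pointwise bound is required of the source. We
also find the optimal exponents in other Wasserstein distances and under a
moment bound on one target. The main step is a gradient estimate for the
linearized Monge--Amp\`ere equation that does not depend on ellipticity. It
comes from Serre's compensated integrability inequality, applied with the
solution as one of the coordinates. A fixed source for each $d$ and $k$
shows that the exponents cannot be increased.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

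Fix an absolutely continuous measure $\rho\in\cP_2(\R^d)$, $d\geq2$, and
write $T_\mu$ for the Brenier map that sends $\rho$ to $\mu\in\cP_2(\R^d)$.
We look for the largest $\alpha$ such that $W_2(\mu,\nu)^\alpha$ controls
$\norm{T_\mu-T_\nu}_{L^2(\rho)}$, without any regularity assumption on the
targets.

If $T_\mu$ is Lipschitz, an argument of Ambrosio gives
$\alpha=1/2$; see Gigli~\cite{Gigli}. The first estimates valid for all
targets in a compact set are due to Berman~\cite{Berman} and to M\'erigot,
Delalande and Chazal~\cite{MDC}. Delalande and M\'erigot~\cite{DM} reached
the exponent $1/6$ for densities comparable to a constant on a convex body,
and Letrouit and M\'erigot~\cite{LM} weakened the conditions on the source.
For bounded densities with compact support, M\'erigot~\cite{Merigot} obtained
the exponent $1/4$, which is optimal in $W_1$; see also Ford~\cite{Ford}.
Wang and Wang~\cite[Theorems~1 and~2]{WW} proved the $W_2^{1/4}$ estimate for
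every source in $\cP_2(\R^d)$ with a BV density, assuming that one target is
bounded. They also treated $L^p$ changes of density and targets with a bounded
moment, and showed that their exponents are optimal in their class. The source
in their example has no finite moment of order greater than two.

Larger exponents have been obtained under log-concavity. The sharp
$W_2^{1/3}$ estimate holds for uniform measures on convex bodies by the OpenAI
preprint~\cite{OpenAI}. It was extended to wider classes by Letrouit and
Manole~\cite{LMa} and by Ruan~\cite{Ruan}, and then to all log-concave sources
by Wang and Wang~\cite{WW2}. These proofs pass through Lipschitz stability of
the potentials. Han and Zhu~\cite{HZ} showed that this property can fail when
the support is not convex, and also on a square when the conditional
barycenters of the source are irregular. Letrouit~\cite{Letrouit} had earlier
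ruled out exponents above $1/3$ for certain nonconvex domains. For the class
of compactly supported BV sources, these results place the optimal exponent
between $1/4$ and $1/3$.

We show that it equals $d/(4d-1)$. More generally, we improve the exponents
of~\cite{WW} for every BV source with a finite moment of some order $k>2$, and
we prove that the new exponents are optimal for all $d$ and $k$.

The proof joins the targets by a path of mollified measures and differentiates
along it. As in~\cite{LMa,WW2}, duality expresses the derivative through the
solution $g$ of a Neumann problem for the linearized Monge--Amp\`ere operator;
for this linearization, see also~\cite{Loeper,GS}. In~\cite{LMa,WW2}, the
gradient of $g$ is controlled by a Bochner identity, which requires
log-concavity. We use instead that the operator sends $g$ and each coordinate
function $y_i$ to a finite measure, with mass controlled by the BV norm of the
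source. The image of its coefficient matrix under $y\mapsto(g(y),y_2,\dots,y_d)$
is therefore a positive tensor whose divergence is a measure. Serre's
inequality~\cite{Serre} for such tensors bounds the set on which $\partial_1g$
is large. The one-sided form of our statements, and the slope truncation used
for unbounded targets, are taken from~\cite{WW}.

\paragraph{AI use}
The proofs and the text of this paper were produced by an AI system.

\subsection{Main results}

Let $k\in[2,\infty]$, and let $m_\rho$ denote the mean of $\rho$. Our
assumption on the source is
\begin{equation}\label{eq:source}
\rho=f\dd x,\qquad B=|Df|(\R^d)<\infty,\qquad
M_k=\norm{x-m_\rho}_{L^k(\rho)}<\infty.
\end{equation}
Thus $k=\infty$ means compact support, and $B$ counts the jumps of $f$ at the
boundary of its support. Put $k'=k/(k-1)$ and
\begin{equation}\label{eq:parameters}
\cS_k=(M_kB)^{k/(2k+2)},\qquad
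\alpha=\alpha_{d,k}=\frac{(k+1)d-1}{(k+1)(4d-1)-1}.
\end{equation}
Formulas with an infinite parameter are understood as limits. Translations and
dilations of the source leave $\cS_k$ unchanged.

\begin{theorem}[Support bound on one target]\label{thm:bounded}
Under \eqref{eq:source}, suppose that $\mu$ is concentrated on a ball of
radius $R>0$. For every $\nu\in\cP_2(\R^d)$, with $\delta=W_2(\mu,\nu)$,
\begin{equation}\label{eq:bounded}
\norm{T_\mu-T_\nu}_{L^2(\rho)}\leq\delta+C_d(\cS_kR)^{1-\alpha}\delta^{\alpha}.
\end{equation}
In particular, $\alpha_{d,k}>1/4$ for $k>2$, and $\alpha_{d,\infty}=d/(4d-1)$.
\end{theorem}

\begin{theorem}[Moment bound on one target]\label{thm:moment}
Under \eqref{eq:source}, suppose that $\int|y|^q\dd\mu\leq A^q$, where $q>2$
and $A>0$. For every $\nu\in\cP_2(\R^d)$, with $\delta=W_2(\mu,\nu)$,
\begin{equation}\label{eq:moment}
\norm{T_\mu-T_\nu}_{L^2(\rho)}\leq\delta+C_d\cS_k^{1-\alpha}A^{1-\beta}\delta^\beta,
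\qquad\beta=\frac{\alpha(q-2)}{q-2\alpha}.
\end{equation}
\end{theorem}

At $k=2$, estimate \eqref{eq:bounded} is the unweighted case
of~\cite[Theorem~1]{WW}, except that the constant there is universal. Our
$C_d$ depends only on $d$, and we do not track its growth.

\begin{remark}[Other Wasserstein distances]\label{rem:Wr}
Suppose that both targets lie in one ball of radius $R$, and let
$r\in[k',\infty]$. We prove in Remark~\ref{rem:Wr-proof} that
\begin{equation}\label{eq:Wr}
\norm{T_\mu-T_\nu}_{L^2(\rho)}\leq C_d\cS_kR^{1-\alpha(r)}W_r(\mu,\nu)^{\alpha(r)},
\qquad\alpha(r)=\frac{(k+1)d-1}{(k+1)(4d-2)+2k/r}.
\end{equation}
Here $\alpha(k')=1/4$ and $\alpha(2)=\alpha$. For compactly supported sources,
the exponent increases from $1/4$ in $W_1$ to $d/(4d-2)$ in $W_\infty$.
\end{remark}

We say that targets $\mu_j,\nu_j$ \emph{exclude exponents above $a$ in $W_r$}
if $W_r(\mu_j,\nu_j)\to0$ and
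\[
\frac{\norm{T_{\mu_j}-T_{\nu_j}}_{L^2(\rho)}}{W_r(\mu_j,\nu_j)^{a'}}
\longrightarrow\infty\qquad\text{for every }a'>a.
\]

\begin{proposition}[Sharpness]\label{prop:sharp}
For each $d\geq2$ and $k\in[2,\infty]$, one source satisfying
\eqref{eq:source} has both of the following properties.
\begin{enumerate}[(i)]
\item Some targets in the unit ball exclude exponents above $\alpha(r)$ in
$W_r$, for all $r\in[k',\infty]$.
\item For each $q>2$, some targets with $q$-th moments at most one exclude
exponents above $\beta$ in $W_2$.
\end{enumerate}
When $k=\infty$, this source is uniform on a bounded set of finite perimeter.
\end{proposition}

For an $L^p$ change of a BV density, the exponent in~\cite{WW} is
$(p-1)/(4p-2)$. In that larger class, moments of the source give no gain.

\begin{proposition}[No gain for $L^p$ densities]\label{prop:Lp}
For each $d\geq2$ and $p\in(1,\infty]$, there is a compactly supported source
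with density in $L^p(\R^d)$ for which some targets in the unit ball exclude
exponents above $(p-1)/(4p-2)$ in $W_\infty$, and hence in every $W_r$.
\end{proposition}

Both propositions are proved in Section~\ref{sec:sharp}.

\subsection{Examples and comparison of exponents}

The table gives the optimal $W_2$ exponent for bounded targets over several
classes of sources.
\begin{center}
\begin{tabular}{@{}lcccl@{}}
\toprule
Source density & $d=2$ & $d=3$ & $d\to\infty$ & Reference\\
\midrule
Bounded, compact support & $1/4$ & $1/4$ & $1/4$ & \cite{Merigot}, Proposition~\ref{prop:Lp}\\
BV, second moment & $1/4$ & $1/4$ & $1/4$ & \cite{WW}\\
BV, fourth moment & $9/34$ & $7/27$ & $1/4$ & Theorem~\ref{thm:bounded}, Proposition~\ref{prop:sharp}\\
BV, compact support & $2/7$ & $3/11$ & $1/4$ & Theorem~\ref{thm:bounded}, Proposition~\ref{prop:sharp}\\
Log-concave & $1/3$ & $1/3$ & $1/3$ & \cite{OpenAI,WW2}\\
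\bottomrule
\end{tabular}
\end{center}

Theorem~\ref{thm:bounded} gives the exponent $d/(4d-1)$ for the uniform
measure on any bounded set $E$ of finite perimeter and positive volume, with
$\cS_\infty^2\leq\operatorname{diam}(E)\operatorname{Per}(E)/|E|$. It gives
the same exponent for every Lipschitz density on a bounded Lipschitz domain.
A mixture $\rho=\rho_0*N(0,I_d)$ has $B\leq\sqrt d$, so it satisfies
\eqref{eq:source} whenever $\rho_0$ has a finite $k$-th moment. Every exponent
below $d/(4d-1)$ therefore holds for finite Gaussian mixtures.

Optimality always refers to the whole class. Our extremal sources have
disconnected support, and we do not determine the best exponent for smaller
classes, such as smooth positive densities on a ball.

\section{A support bound on one target}\label{sec:bounded}

From now on, $C$ and $c$ are positive constants depending only on $d$, unless
stated otherwise. The Chebyshev, H\"older and Sobolev inequalities give
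$3/4\leq\rho\{|x-m_\rho|\leq2M_k\}\leq CM_kB$, so $\cS_k\geq c$. By
translating and dilating the source, we arrange that $m_\rho=0$ and $M_k=1$.

Fix a smooth function $\Phi$ supported in $\{|z|\leq4\}$ such that
$0\leq\Phi(z)\leq|z|^2$, with $\Phi(z)=|z|^2$ for $|z|\leq3$. Given a convex
$1$-Lipschitz function $\varphi$ on $\R^d$, set
\begin{equation}\label{eq:F}
\cF(\mu)=\int\Phi(T_\mu-\nabla\varphi)\dd\rho,\qquad
\sigma=\frac{(k+1)d-1}{(k+1)(2d-1)}\in\Bigl(\frac12,1\Bigr).
\end{equation}
We estimate the modulus of continuity of $\cF$ in three stages. We represent
its derivative by a function $g$, bound $\nabla g$ against mollified measures,
and integrate along a path between the targets.

The three lemmas below concern smooth data. In them, $\varphi$ is smooth, $f$
is smooth and positive on the closure of an open ball $\Omega$ and zero
elsewhere, and the normalization is relaxed to $\norm x_{L^k(\rho)}\leq2$. The
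target is \emph{regular}: its density, also written $\mu$, vanishes outside an
open ball $\Omega^*$ and agrees in $\Omega^*$ with a positive function in
$C^{10}(\overline{\Omega^*})$. By the boundary regularity theorem of Caffarelli
and Urbas~\cite{Caffarelli,Urbas}, in the form of~\cite[Theorem~12.50]{Villani},
there are uniformly convex $\phi\in C^5(\overline\Omega)$ and
$\psi\in C^5(\overline{\Omega^*})$ such that $T_\mu=\nabla\phi$ is a
diffeomorphism with inverse $\nabla\psi$. Define
\[
H=D^2\psi,\qquad a=\mu H^{-1}\qquad\text{on }\Omega^*.
\]
Since $H^{-1}\circ\nabla\phi=D^2\phi$, every continuous vector field $X$ and
every $C^1$ function $\zeta$ on $\overline{\Omega^*}$ satisfy
\begin{equation}\label{eq:pullback}
\int\ip{aX}{\nabla\zeta}\dd y
=\int\ip{X\circ\nabla\phi}{\nabla(\zeta\circ\nabla\phi)}\dd\rho.
\end{equation}
The BV assumption enters through the inequality
\begin{equation}\label{eq:IBP}
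\Bigl|\int\diver W\dd\rho\Bigr|\leq B\norm W_\infty,
\qquad W\in C^1(\overline\Omega;\R^d).
\end{equation}
Together, \eqref{eq:pullback} and \eqref{eq:IBP} give
\begin{equation}\label{eq:coordinates}
\Bigl|\int\ip{ae_i}{\nabla\zeta}\dd y\Bigr|\leq B\norm\zeta_\infty,
\qquad1\leq i\leq d.
\end{equation}
We call $g\in C^2(\overline{\Omega^*})$ \emph{admissible} for $\mu$ if, for
all $\zeta\in C^1(\overline{\Omega^*})$,
\begin{equation}\label{eq:admissible}
\Bigl|\int\ip{a\nabla g}{\nabla\zeta}\dd y\Bigr|\leq B\norm\zeta_\infty,
\qquad\int\ip{a\nabla g}{\nabla g}\dd y\leq B.
\end{equation}

\begin{lemma}[The derivative of $\cF$]\label{lem:derivative}
Let $\mu_t$ be regular targets on the same ball, with $t\mapsto\mu_t$
differentiable in $L^1$ at $t=0$. There is a function $g$, admissible for
$\mu=\mu_0$, such that
\[
\frac{\mathrm d}{\mathrm dt}\cF(\mu_t)\Big|_{t=0}
=C_0\frac{\mathrm d}{\mathrm dt}\int g\dd\mu_t\Big|_{t=0},
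\]
where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $\xi=\nabla\Phi(\nabla\phi-\nabla\varphi)$. Then $|\xi|\leq C$, and $\xi$
vanishes where $|\nabla\phi|>5$. By convexity of $\phi$ and $\varphi$,
\[
|\diver\xi|\leq C\bigl(\one_{\{|\nabla\phi|\leq5\}}\Delta\phi+\Delta\varphi\bigr),
\qquad
\diver\frac{\nabla\phi}{(1+|\nabla\phi|^2)^{1/2}}
\geq\frac{\Delta\phi}{(1+|\nabla\phi|^2)^{3/2}}.
\]
Applying \eqref{eq:IBP} to the last vector field and to $\nabla\varphi$, we get
\begin{equation}\label{eq:xi}
\int|\diver\xi|\dd\rho+\int\ip{D^2\phi\,\xi}{\xi}\dd\rho\leq CB.
\end{equation}
Let $X=\xi\circ\nabla\psi$, and let $g_0$ solve the Neumann problem
\begin{equation}\label{eq:Neumann}
\int\ip{a(\nabla g_0-X)}{\nabla\zeta}\dd y=0
\qquad\text{for all }\zeta\in H^1(\Omega^*).
\end{equation}
Schauder theory gives $g_0\in C^2(\overline{\Omega^*})$. By
\eqref{eq:pullback}, by \eqref{eq:IBP} with $W=(\zeta\circ\nabla\phi)\xi$, and
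by \eqref{eq:xi}, we have
$|\int\ip{a\nabla g_0}{\nabla\zeta}\dd y|\leq CB\norm\zeta_\infty$. Since
$\nabla g_0$ is an orthogonal projection of $X$,
\[
\int\ip{a\nabla g_0}{\nabla g_0}\dd y\leq\int\ip{aX}X\dd y
=\int\ip{D^2\phi\,\xi}\xi\dd\rho\leq CB.
\]
Hence $g=g_0/C_0$ is admissible for a suitable $C_0$.

Let $\phi_t,\psi_t$ be the potentials for $\mu_t$, and let $w=\phi_t-\phi$.
Taylor's formula gives
\begin{align*}
\cF(\mu_t)-\cF(\mu)&=\int\ip\xi{\nabla w}\dd\rho
 +O\bigl(\norm{\nabla w}_{L^2(\rho)}^2\bigr),\\
\int g_0\dd(\mu_t-\mu)&=\int\ip{\nabla g_0\circ\nabla\phi}{\nabla w}\dd\rho
 +O\bigl(\norm{\nabla w}_{L^2(\rho)}^2\bigr).
\end{align*}
The two linear terms agree, by \eqref{eq:pullback} and \eqref{eq:Neumann} with
$\zeta=w\circ\nabla\psi$. It remains to see that the errors are $o(t)$. For
some $c_\mu>0$, uniform convexity of $\psi$ and convexity of $\psi_t$ give
\[
\psi(\nabla\phi_t)-\psi(\nabla\phi)\geq\ip x{\nabla w}+c_\mu|\nabla w|^2,\qquad
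\psi_t(\nabla\phi)-\psi_t(\nabla\phi_t)\geq-\ip x{\nabla w}.
\]
Adding and integrating, we find
$c_\mu\norm{\nabla w}_{L^2(\rho)}^2\leq\int(\psi-\psi_t)\dd(\mu_t-\mu)$.
Normalize $\psi_t$ to vanish at the center of $\Omega^*$. These functions are
uniformly Lipschitz, and each limit point as $t\to0$ is a Brenier potential
from $\mu$ to $\rho$. Thus $\psi_t\to\psi$ uniformly. As
$\norm{\mu_t-\mu}_{L^1}=O(t)$, the last integral is $o(t)$.
\end{proof}

The next lemma is the main estimate. It rests on the following inequality of
Serre~\cite[Theorem~2.3]{Serre}. If $\mathcal A$ is a bounded, compactly
supported field of symmetric positive semidefinite matrices on $\R^d$, and its
row-wise divergence is a finite measure, then
\begin{equation}\label{eq:Serre}
\int_{\R^d}(\det\mathcal A)^{1/(d-1)}
\leq C\bigl(|{\operatorname{Div}\mathcal A}|(\R^d)\bigr)^{d/(d-1)}.
\end{equation}

\begin{lemma}[Gradient estimate on segments]\label{lem:segments}
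Let $g$ be admissible for $\mu$. Let $s>0$ and $0<\kappa\leq1$, and let
$m\geq0$ be a measurable function such that, for all $y$,
\begin{equation}\label{eq:minorant}
\mu(y+ze_1)\geq m(y)\quad\text{if }|z|\leq s/2,\qquad
\mu(y+ze_1)\geq\kappa m(y)\quad\text{if }|z|\leq s.
\end{equation}
Write $\overline u(y)=\frac1{2s}\int_{-s}^su(y+ze_1)\dd z$ and
$\Gamma=\overline{|\partial_1g|}$. Then
\begin{equation}\label{eq:segments}
\int\Gamma\,\kappa m\dd y\leq C\kappa^{1/9}B^{k/(k+1)}s^{\sigma-1}.
\end{equation}
\end{lemma}

\begin{proof}
All averages are defined on the convex set
$\Omega_s=\{y:y\pm se_1\in\Omega^*\}$, which contains $\{m>0\}$. Write
$y=(y_1,y')$, and define on $\Omega^*$
\[
G(y)=(g(y),y'),\qquad P=DG\,a\,DG^{\mathsf T},\qquad
P_{ij}=\ip{a\nabla G_i}{\nabla G_j}.
\]

We first bound $\det\overline P$ from above in an integral sense. For
$\lambda>0$, set
\[
\mathcal A(u,y')=\frac1{s\lambda}\int\one_{\{y\in\Omega^*,\ |u-g(y)|\leq3s\lambda\}}
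P(y)\dd y_1,\qquad(u,y')\in\R^d.
\]
Given $W\in C_c^\infty(\R^d;\R^d)$, let
$\widetilde W(v,y')=(s\lambda)^{-1}\int_{|u|\leq3s\lambda}W(v+u,y')\dd u$, so
that $\norm{\widetilde W}_\infty\leq6\norm W_\infty$. By Fubini's theorem and
the chain rule,
\[
\sum_{i,j}\int\mathcal A_{ij}\,\partial_jW_i\dd u\dd y'
=\sum_i\int\ip{a\nabla G_i}{\nabla(\widetilde W_i\circ G)}\dd y.
\]
Thus \eqref{eq:coordinates} and \eqref{eq:admissible} give
$|{\operatorname{Div}\mathcal A}|(\R^d)\leq CB$.

If $y\in\Omega_s$ and $\Gamma(y)\leq\lambda$, then $g$ oscillates by at most
$2s\lambda$ on the segment $y+[-s,s]e_1$. Whenever $|u-g(y)|\leq s\lambda$,
this segment therefore contributes $2\overline P(y)/\lambda$ to
$\mathcal A(u,y')$. For fixed $y'$ and $v$, the segments with
$y_1\in v+2s\mathbb Z$ do not overlap. By Minkowski's determinant inequality,
$\det^{1/(d-1)}$ is superadditive on positive semidefinite matrices, so
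\[
\int\bigl(\det\mathcal A(u,y')\bigr)^{1/(d-1)}\dd u\geq
2s\lambda\sum_{y_1\in v+2s\mathbb Z}\one_{\{y\in\Omega_s,\ \Gamma(y)\leq\lambda\}}
\Bigl(\det\frac{2\overline P(y)}\lambda\Bigr)^{1/(d-1)}.
\]
Average over $v\in[0,2s]$, integrate in $y'$ and apply \eqref{eq:Serre}. The
result is
\begin{equation}\label{eq:det-upper}
\int_{\{\Gamma\leq\lambda\}}\Bigl(\frac{\det\overline P}\lambda\Bigr)^{1/(d-1)}\dd y
\leq CB^{d/(d-1)}.
\end{equation}

Next we bound $\det\overline P$ from below. For a matrix $N$, let $N'$ be the
block obtained by deleting its first row and column. Cauchy--Schwarz gives
$H^{-1}\geq e_1\otimes e_1/H_{11}$, and $DG\,e_1=(\partial_1g)e_1$. Hence
\begin{equation}\label{eq:Theta}
\overline P\geq\Theta\,e_1\otimes e_1,\qquad\text{where}\quad
\Theta=\overline{\mu(\partial_1g)^2/H_{11}}
\geq\frac{\kappa m\Gamma^2}{\overline H_{11}}.
\end{equation}
The last inequality uses \eqref{eq:minorant} and Cauchy--Schwarz on the
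segment. Since $P'=a'$, it follows that
\[
\det\overline P=\det(\overline P-\Theta e_1\otimes e_1)+\Theta\det\overline a\,'
\geq\Theta\det\overline a\,'.
\]
Matrix inversion is convex and decreasing on positive definite matrices, so
the first part of \eqref{eq:minorant} gives
\[
\overline a(y)\geq\frac{m(y)}{2s}\int_{-s/2}^{s/2}H(y+ze_1)^{-1}\dd z
\geq\frac{m(y)}4\,\overline H(y)^{-1}.
\]
By Cramer's rule, $\det\bigl((\overline H)^{-1}\bigr)'=\overline H_{11}/\det\overline H$.
Therefore
\begin{equation}\label{eq:det-lower}
\det\overline P\geq4^{1-d}\,\frac{\kappa m^d\Gamma^2}{\det\overline H}.
\end{equation}

To combine these bounds, define the measure $\pi=\kappa m\dd y$ and the function
\[
\ell(y)=\tfrac16\max\bigl\{|\nabla\overline\psi(y)|,\ |\nabla\psi(y+se_1)|,\
|\nabla\psi(y-se_1)|\bigr\}.
\]
Each translate of $\pi$ by $ze_1$ with $|z|\leq s$ is at most $\mu$, and
$(\nabla\psi)_\#\mu=\rho$. Minkowski's inequality gives
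$\norm\ell_{L^k(\pi)}\leq1$. Integrating $\partial_1^2\psi$ along the segment
gives $\overline H_{11}\leq6\ell/s$. Since
$\Theta\leq\overline{\ip{a\nabla g}{\nabla g}}$, we deduce from
\eqref{eq:Theta} and \eqref{eq:admissible} that
\begin{equation}\label{eq:energy}
\int\frac{\Gamma^2}\ell\dd\pi\leq\frac{6B}s.
\end{equation}
Let $L>0$. The function $\overline\psi$ is strictly convex on $\Omega_s$ with
Hessian $\overline H$, so a change of variables gives
$\int_{\{\ell\leq L\}}\det\overline H\dd y\leq CL^d$. By H\"older's inequality,
\eqref{eq:det-upper} and \eqref{eq:det-lower},
\[
\int_{\{\Gamma\leq\lambda,\ \ell\leq L\}}
\Bigl(\frac{\kappa\Gamma^2}\lambda\Bigr)^{1/d}m\dd y\leq CBL.
\]
On this set $\Gamma\leq\lambda^{1-1/d}(\Gamma^2/\lambda)^{1/d}$, because
$d\geq2$. On $\{\Gamma>\lambda,\ \ell\leq L\}$ we use
$\Gamma\leq L\Gamma^2/(\lambda\ell)$ and \eqref{eq:energy}. On $\{\ell>L\}$ we
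use Cauchy--Schwarz, \eqref{eq:energy} and
$\int_{\{\ell>L\}}\ell\dd\pi\leq L^{1-k}$. For $k<\infty$, the three bounds add
up to
\[
\int\Gamma\dd\pi\leq CBL\Bigl((\kappa\lambda)^{1-1/d}+\frac1{s\lambda}\Bigr)
+C\Bigl(\frac Bs\Bigr)^{1/2}L^{(1-k)/2}.
\]
For $k=\infty$ we take $L=1$, and the last term is absent. Choose
$\kappa\lambda=(\kappa/s)^{d/(2d-1)}$ and, if $k<\infty$, balance the two
remaining terms in $L$. This gives
\[
\int\Gamma\dd\pi\leq
C\Bigl[B\Bigl(\frac\kappa s\Bigr)^{\frac{d-1}{2d-1}}\Bigr]^{\frac{k-1}{k+1}}
\Bigl(\frac Bs\Bigr)^{\frac1{k+1}}.
\]
The power of $s$ is $\sigma-1$, and the power of $\kappa$ is at least $1/9$.
\end{proof}

The factor $\kappa^{1/9}$ lets us sum the contributions from the edge of a
compactly supported mollifier. Let $\chi$ be the probability density on $\R$
proportional to $(1-z^2)_+^{18}$. Let $Z$ be a random vector in $\R^d$ with
independent coordinates of density $\chi$.

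\begin{lemma}[Gradient estimate for mollified measures]\label{lem:mollified}
Let $g$ be admissible for $\mu$. Let $\mu'$ be the convolution of a finitely
supported nonnegative measure $\omega_0$ with the law of $hZ$, where $h>0$. If
$\mu'\leq\mu$, then
\[
\int|\nabla g|\dd\mu'\leq CB^{k/(k+1)}h^{\sigma-1}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\partial_1g$. Let $\omega$ be the
convolution of $\omega_0$ with the law of $h(0,Z_2,\dots,Z_d)$. For a function
$u$ on $\R$, let $\omega[u]$ be the convolution of $\omega$ with
$h^{-1}u(\cdot/h)$ in the first variable. Thus $\mu'=\omega[\chi]$. For
$\gamma\in\{1/4,1/8,\dots\}$, set
\[
s=(1-2\gamma)h,\qquad m=\chi(1/2)\,\omega[\one_{[-\gamma,\gamma]}],\qquad
\kappa=\frac{\chi(1-\gamma)}{\chi(1/2)}.
\]
Then $c\gamma^{18}\leq\kappa\leq C\gamma^{18}$. Condition \eqref{eq:minorant}
holds because $\chi(\cdot+z/h)\geq\chi(|z|/h+\gamma)\one_{[-\gamma,\gamma]}$.
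With $I_\gamma=[-1+3\gamma,1-3\gamma]$, we have
$\overline m\geq c\gamma\,\omega[\one_{I_\gamma}]$. Since
$\int\Gamma m\dd y=\int|\partial_1g|\,\overline m\dd y$,
Lemma~\ref{lem:segments} gives
\[
\gamma^{18}\int|\partial_1g|\,\omega[\one_{I_\gamma}]\dd y
\leq C\gamma\,B^{k/(k+1)}h^{\sigma-1}.
\]
Now sum over $\gamma$, using $\chi\leq C\sum_\gamma\gamma^{18}\one_{I_\gamma}$.
\end{proof}

We return to a general source satisfying \eqref{eq:source}, with $m_\rho=0$
and $M_k=1$, and to a general convex $1$-Lipschitz $\varphi$.

\begin{proposition}[Modulus of continuity of $\cF$]\label{prop:modulus}
Let $\mu,\nu\in\cP_2(\R^d)$, and let $Y$ and $Y+V$ be random vectors with laws
$\mu$ and $\nu$. For every $\varepsilon>0$,
\begin{equation}\label{eq:modulus}
|\cF(\nu)-\cF(\mu)|\leq CB^{k/(k+1)}\varepsilon^\sigma
+CB^{1/2}\norm{V\one_{\{|V|>\varepsilon\}}}_{k'}^{1/2}.
\end{equation}
\end{proposition}

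\begin{proof}
By mollification and dominated convergence, we may assume that $\varphi$ is
smooth. Then $\cF(\mu)$ is the integral of a bounded continuous function
against the unique optimal plan. By stability of optimal
plans~\cite[Theorem~5.20]{Villani}, it is continuous under weak convergence of
the source and the target. We may thus assume that $(Y,V)$ takes finitely many
values, choosing approximations with $|V_n|\leq|V|$. We may also assume that
the source is smooth in the sense of the lemmas. To arrange this, multiply $f$
by a slowly varying cutoff, mollify, add a small constant on a ball containing
the support, and normalize. These operations can be performed with total
variation at most $2B$ and $\norm x_{L^k}\leq2$. For $k=\infty$, use the ball
of radius $2$.

Take $Z$ independent of $(Y,V)$, and put
\[
U=\max\{|V|,\varepsilon\},\qquad Y_t=Y+tV+t(1-t)UZ,\qquad0\leq t\leq1.
\]
Then $|\dot Y_t|\leq CU$. Choose an open ball $\Omega^*$ containing the
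supports of all the $Y_t$. For $0<\theta<1/2$, let
\[
\mu_t=(1-\theta)\operatorname{Law}(Y_t)+\theta\operatorname{Unif}(\Omega^*).
\]
These targets are regular for $0<t<1$. Fix such a $t$, and let $\psi$ and $H$
correspond to $\mu_t$. Lemma~\ref{lem:derivative} provides an admissible $g$
with
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\cF(\mu_t)\Bigr|
\leq C\,\E\bigl|\ip{\nabla g(Y_t)}{\dot Y_t}\bigr|.
\]
By Lemma~\ref{lem:mollified} with $h=t(1-t)\varepsilon$, the event
$\{|V|\leq\varepsilon\}$ contributes at most
\begin{equation}\label{eq:small}
CB^{k/(k+1)}\varepsilon^\sigma\bigl(t(1-t)\bigr)^{\sigma-1}.
\end{equation}
Write $V_\varepsilon=V\one_{\{|V|>\varepsilon\}}$. By Cauchy--Schwarz and
\eqref{eq:admissible}, the complementary event contributes at most
\[
C\,\E\bigl[\ip{H^{-1}\nabla g}{\nabla g}(Y_t)\bigr]^{1/2}\,
\E\bigl[\Delta\psi(Y_t)|V_\varepsilon|^2\bigr]^{1/2}
\leq CB^{1/2}\,\E\bigl[\Delta\psi(Y_t)|V_\varepsilon|^2\bigr]^{1/2}.
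\]
The vector $J=(\chi'(Z_i)/\chi(Z_i))_{i\leq d}$ is square integrable and
independent of $V$. Integration by parts in $Z$ and H\"older's inequality give
\begin{equation}\label{eq:large}
\E\bigl[\Delta\psi(Y_t)|V_\varepsilon|^2\bigr]
=-\frac{\E\bigl[\ip{\nabla\psi(Y_t)}J\,|V_\varepsilon|\bigr]}{t(1-t)}
\leq\frac{C\norm{V_\varepsilon}_{k'}}{t(1-t)}.
\end{equation}
Here we used $k'\leq2$ and the fact that the law of $\nabla\psi(Y_t)$ is at
most $2\rho$. Both \eqref{eq:small} and the square root of \eqref{eq:large}
are integrable in $t$, and $t\mapsto\cF(\mu_t)$ is continuous on $[0,1]$.
Integrating and letting $\theta\to0$ proves \eqref{eq:modulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Start with arbitrary $\mu,\nu\in\cP_2(\R^d)$ at distance $\delta>0$. For a
$W_2$-optimal coupling,
$\norm{V\one_{\{|V|>\varepsilon\}}}_{k'}\leq\delta^{2/k'}\varepsilon^{1-2/k'}$.
Choose $\varepsilon$ so that
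\[
B^{k/(k+1)}\varepsilon^\sigma=B^{1/2}\delta^{1/k'}\varepsilon^{1/2-1/k'}.
\]
Using the identity
\begin{equation}\label{eq:identity}
(2\sigma-1)k'=\frac k{(k+1)(2d-1)},
\end{equation}
one finds that both sides equal $\cS_k^{2-2\alpha}\delta^{2\alpha}$. Hence
$\cF(\nu)\leq\cF(\mu)+C\cS_k^{2-2\alpha}\delta^{2\alpha}$.

Separating the cases $|T_\nu|\leq2$ and $|T_\nu|>2$ shows that
\[
|T_\nu-\nabla\varphi|^2\leq\Phi(T_\nu-\nabla\varphi)+9(|T_\nu|-1)_+^2.
\]
Moreover, $\cF(\mu)\leq\norm{T_\mu-\nabla\varphi}_2^2$, and the optimal coupling
gives $\norm{(|T_\nu|-1)_+}_2\leq\norm{(|T_\mu|-1)_+}_2+\delta$. By the
triangle inequality,
\begin{equation}\label{eq:master}
\norm{T_\mu-T_\nu}_2\leq2\norm{T_\mu-\nabla\varphi}_2
+3\norm{(|T_\mu|-1)_+}_2+3\delta+C\cS_k^{1-\alpha}\delta^\alpha.
\end{equation}

Now translate and dilate the targets so that $\mu$ is concentrated on the
closed unit ball. Take for $\varphi$ a $1$-Lipschitz Brenier potential of
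$\mu$. The first two terms in \eqref{eq:master} vanish. Since $\cS_k\geq c$,
this proves \eqref{eq:bounded} for $\delta\leq1$. For $\delta>1$, it follows
from $\norm{T_\mu}_2+\norm{T_\nu}_2\leq2+\delta$.
\end{proof}

\begin{remark}[Stability in $W_r$]\label{rem:Wr-proof}
Let both targets lie in the unit ball, and take the same $\varphi$. Then
$\cF(\mu)=0$ and $\cF(\nu)=\norm{T_\mu-T_\nu}_2^2$. Put $w=W_r(\mu,\nu)$ and
use a $W_r$-optimal coupling. For $k'\leq r<\infty$, we have
$\norm{V\one_{\{|V|>\varepsilon\}}}_{k'}\leq w^{r/k'}\varepsilon^{1-r/k'}$.
Apply \eqref{eq:modulus} with $\varepsilon^{1+(2\sigma-1)k'/r}=w$. By
\eqref{eq:identity} and $B\geq c$, both terms are at most
$C\cS_k^2w^{2\alpha(r)}$. For $r=\infty$, take $\varepsilon=w$, so that the
second term vanishes. Rescaling gives \eqref{eq:Wr}.
\end{remark}

\section{A moment bound on one target}\label{sec:moment}

Inequality \eqref{eq:master} holds for all targets in $\cP_2(\R^d)$ and all
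convex $1$-Lipschitz $\varphi$. We apply it to the truncated potential used
in~\cite[Section~3]{WW}. Write
$\tau_\mu(R)=\norm{y\one_{\{|y|>R\}}}_{L^2(\mu)}$.

\begin{proposition}[Stability up to the tail of $\mu$]\label{prop:tail}
Under \eqref{eq:source}, let $\mu,\nu\in\cP_2(\R^d)$ and
$\delta=W_2(\mu,\nu)$. If $R>0$ and $\mu\{|y|\leq R\}>0$, then
\[
\norm{T_\mu-T_\nu}_{L^2(\rho)}\leq3\delta+7\tau_\mu(R)
+C(\cS_kR)^{1-\alpha}\delta^\alpha.
\]
\end{proposition}

\begin{proof}
By scaling, take $R=1$. Let $\phi$ be a lower semicontinuous Brenier potential
for $\mu$, with convex conjugate $\phi^*$, and set
\[
\varphi(x)=\sup_{|y|\leq1}\{\ip xy-\phi^*(y)\}.
\]
On the closed unit ball, $\phi^*$ is bounded below and not identically
infinite. So $\varphi$ is finite, convex and $1$-Lipschitz. If
$|T_\mu(x)|\leq1$, the supremum is attained at $y=T_\mu(x)$, and therefore
$\nabla\varphi=T_\mu$ almost everywhere on this set. Off this set,
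$|T_\mu-\nabla\varphi|\leq2|T_\mu|$. The first two terms in \eqref{eq:master}
are thus at most $4\tau_\mu(1)$ and $3\tau_\mu(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
If $\delta\geq A$, use $\norm{T_\mu}_2+\norm{T_\nu}_2\leq2A+\delta$. If
$0<\delta<A$, take $R=A(A/\delta)^{2\alpha/(q-2\alpha)}$. Then $R>A$, so
Proposition~\ref{prop:tail} applies, and
\[
\tau_\mu(R)\leq A^{q/2}R^{1-q/2}=R^{1-\alpha}\delta^\alpha=A^{1-\beta}\delta^\beta.
\]
Since $\delta\leq A^{1-\beta}\delta^\beta$ and $\cS_k\geq c$, we obtain
\eqref{eq:moment}.
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

We arrange small boxes in a cycle that alternates between two distant
hyperplanes. A small displacement of the target atoms makes each atom pass
from one box to its neighbor. The resulting changes of potential add up along
the cycle, and their sum is large enough to move an interface across which the
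map has a large jump. As in~\cite{Letrouit,WW}, we then place configurations of
different scales in a single source.

Write $x=(x_1,x')$, and fix $b=1/(20d)$ and $\eta=b/(8d)$.

\begin{lemma}[A cyclic configuration]\label{lem:cycle}
Let $n$ be a sufficiently large odd integer, and let $N=n^{d-1}$,
$1\leq L\leq n$ and $K\geq N\log n$. There are disjoint parallelepipeds
$P_0,\dots,P_N\subset\{|x|\leq C_1n\}$, with $C_1$ depending only on $d$, and
convex functions $\phi^+,\phi^-$ with the following properties.
\begin{enumerate}[(a)]
\item The sets $P_1,\dots,P_{N-1}$ are translates of
$[-\eta L,\eta L]\times[-\eta,\eta]^{d-1}$. The sets $P_0$ and $P_N$ have
volume $(2\eta)^dN^2/K$ and perimeter at most $CN$.
\item With indices modulo $N+1$, we have $\nabla\phi^-=y_i^-$ on $P_i$ and
$\nabla\phi^+=y_i^+$ on $P_{i-1}$. Here $|y_i^+-y_i^-|\leq1/n$,
$y_0^\pm=Ke_1$, and $|y_i^\pm|\leq CN$ for $i\neq0$.
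\item On $\{x_1\geq\max(8n,|x'|)\}$, both gradients equal $4Ke_1$. On
$\{-x_1\geq\max(8n,|x'|)\}$, they coincide and have norm at most $CN$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first order the grid $\{0,\dots,n-1\}^{d-1}$ along a path with unit steps.
Recursively, the path in $l$ coordinates visits the layers $z_l=0,\dots,n-1$ in
turn, and follows the path in $l-1$ coordinates alternately forward and
backward. Call its vertices $c_1,\dots,c_N$. Since $n$ is odd, $c_1=0$ and
$c_N=(n-1,\dots,n-1)$. Put $\omega_i=n^{l-1}$ if the step from $c_i$ to
$c_{i+1}$ changes coordinate $l$, and define
\[
Q(z)=\sum_{l=1}^{d-1}n^{l-1}z_l^2,\qquad\norm z_*=\sum_{l=1}^{d-1}n^{l-1}|z_l|.
\]
The full path in $l$ coordinates has total weight at most $ln^l$. Let $i<j$,
and let $l$ be the last coordinate in which $c_i$ and $c_j$ differ, say by
$\Delta\geq1$. The path between them consists of $\Delta$ steps in coordinate
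$l$ and parts of $\Delta+1$ paths in $l-1$ coordinates. Hence
\begin{equation}\label{eq:snake}
\sum_{i=1}^{N-1}\omega_i\leq dN,\qquad
\omega_i+\dots+\omega_{j-1}\leq2d\norm{c_i-c_j}_*.
\end{equation}

Set $A_1=0$ and $A_{i+1}=A_i+2\eta\omega_i-b$. By \eqref{eq:snake},
$|A_i|\leq CN$ and $A_N\leq-bN/2$. Define affine functions
$\ell_i^\pm=\ell_i\pm\pi_i$ by
\begin{align*}
\ell_i(x)&=Q(x')-Q(x'-c_i),&\pi_i(x)&=A_i-b(-1)^ix_1/n\qquad(1\leq i\leq N),\\
\ell_0(x)&=K(x_1-2n),&\pi_0(x)&=A_N/2.
\end{align*}
The slopes $y_i^\pm=\nabla\ell_i^\pm$ satisfy the bounds in (b). Also
$|\ell_i^\pm(x)|\leq C_2N(|x|+n)$ for $i\geq1$, with $C_2$ depending only on
$d$. Let
\[
\phi^\pm=\max\bigl\{\ell_0^\pm,\dots,\ell_N^\pm,\ 4K(x_1-4n),\ -3C_2N(x_1+2n)\bigr\}.
\]
On the first region in (c), the second-to-last function is at least $2Kx_1$.
On the second region, the last function is at least $\frac94C_2N|x_1|$. In each
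case it exceeds all the others for large $n$, which proves (c).

For $1\leq i<N$, let $P_i$ be the box in (a) centered at
$\bigl((-1)^in,(c_i+c_{i+1})/2\bigr)$. With $w=(2\eta)^dN/2$, let
\[
P_0=\{x'\in[-n,0]^{d-1},\ |\ell_0-\ell_1|\leq w\},\qquad
P_N=\{x'\in c_N+[0,n]^{d-1},\ |\ell_0-\ell_N|\leq w\}.
\]
On these two sets, $|x_1-2n|\leq CnN/K\leq n/2$. On the other boxes,
$3n/4\leq(-1)^ix_1\leq5n/4$. The sets are thus disjoint, lie in a ball of
radius $C_1n$ and satisfy (a).

It remains to identify the largest affine function on $P_i$. We claim that
\begin{equation}\label{eq:contest}
\pi_{i+1}-\pi_i>|\ell_{i+1}-\ell_i|\qquad\text{on }P_i,\quad0\leq i\leq N,
\end{equation}
with indices modulo $N+1$. For $1\leq i<N$, the right side is at most
$2\eta\omega_i$, while the left side is
$2\eta\omega_i-b+2b(-1)^ix_1/n\geq2\eta\omega_i+b/2$. For $i\in\{0,N\}$, the
left side is at least $bN/4-3b$, which exceeds $w$. By \eqref{eq:contest},
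$\ell_{i+1}^+>\ell_i^+$ and $\ell_i^->\ell_{i+1}^-$ on $P_i$.

Now let $j\in\{1,\dots,N\}$ differ from $i$ and $i+1$. If $1\leq i<N$, choose
$i'\in\{i,i+1\}$ so that $c_{i'}$ is the nearer of the two vertices to $c_j$.
Take $i'=1$ if $i=0$, and $i'=N$ if $i=N$. For $x\in P_i$, put $t=x'-c_{i'}$
and $\Delta=c_j-c_{i'}$. In each coordinate, either $|t_l|\leq\eta$ or
$t_l\Delta_l\leq0$. As $\Delta$ is a nonzero integer vector,
\[
\ell_{i'}-\ell_j=\sum_ln^{l-1}(\Delta_l^2-2t_l\Delta_l)\geq\tfrac12\norm\Delta_*.
\]
On the other hand, $|A_{m+1}-A_m|\leq b\omega_m$ and $|x_1|\leq5n/2$, so
\eqref{eq:snake} gives
\[
|\pi_{i'}-\pi_j|\leq(2d+5)b\norm\Delta_*\leq\tfrac14\norm\Delta_*.
\]
Thus $\ell_j^\pm<\ell_{i'}^\pm$ on $P_i$. Finally, $\ell_1^\pm\geq-3b$ on every
$P_i$. The last two functions defining $\phi^\pm$ are below $-3b$ there, and so
is $\ell_0^\pm$ on $P_1,\dots,P_{N-1}$. This proves (b).
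\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $n_1$ large and odd, and set
\[
n_{j+1}=n_j^{10d},\qquad\Lambda_j=2^{-j}n_j^{1/(k+1)},\qquad
t_1=0,\qquad t_{j+1}=t_j+(2C_1+8)(\Lambda_j+\Lambda_{j+1}).
\]
Apply Lemma~\ref{lem:cycle} with $n=n_j$. Call \emph{block $j$} the image of
$P_0\cup\dots\cup P_N$ under $x\mapsto t_je_1+\Lambda_jx/n_j$. It lies in
$\{|x|\leq Cn_j^{1/(k+1)}\}$. In the coordinates of block $j$, the later blocks
lie in the first region of Lemma~\ref{lem:cycle}(c), and the earlier blocks lie
in the second.

Consider any probability measure $\rho$ on the union of the blocks that gives
every piece of block $j$ the same mass $m_j$, spread uniformly on that piece.
The maps
\[
T_j^\pm(x)=\frac1{4K}\nabla\phi^\pm\Bigl(\frac{n_j(x-t_je_1)}{\Lambda_j}\Bigr)
\]
are gradients of convex functions with values in the closed unit ball. They are
therefore the Brenier maps to $\mu_j=(T_j^-)_\#\rho$ and $\nu_j=(T_j^+)_\#\rho$.
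They differ by at least $1/8$ on the image of $P_0$, and they agree on the
other blocks. Matching $y_i^-$ with $y_i^+$, we get
\begin{equation}\label{eq:rates}
\norm{T_{\mu_j}-T_{\nu_j}}_2\geq\frac{m_j^{1/2}}8,\qquad
W_r(\mu_j,\nu_j)\leq\frac{(Nm_j)^{1/r}}{nK}.
\end{equation}

Now choose $L=1$ and $K=N^2$, so that all pieces of a block have the same
volume. Give block $j$ the density $c_0n_j^{-(d-1)/(k+1)}$, where $c_0$
normalizes the total mass. From here on, constants may depend on $c_0$ and $q$.
We have
\[
m_j=c_0(2\eta)^d2^{-jd}n^{-d+1/(k+1)}=n^{-d+1/(k+1)+o(1)}.
\]
Block $j$ has mass at most $C2^{-jd}n^{-k/(k+1)}$. For $k<\infty$, it therefore
contributes at most a constant multiple of $2^{-jd}$ to the $k$-th moment. Its
contribution to the total variation is at most
\[
CN(\Lambda_j/n)^{d-1}n^{-(d-1)/(k+1)}=C2^{-j(d-1)}.
\]
For $k=\infty$, the union of the blocks is bounded and the density on it is
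constant. So \eqref{eq:source} holds in all cases, and \eqref{eq:rates} reads
\[
\norm{T_{\mu_j}-T_{\nu_j}}_2\geq n^{-\frac12\left(d-\frac1{k+1}\right)+o(1)},\qquad
W_r(\mu_j,\nu_j)\leq Cn^{-(2d-1)-\frac k{r(k+1)}}.
\]
The ratio of the two exponents tends to $\alpha(r)$, which proves (i).

For (ii), note that each map satisfies $|T_j^\pm|\leq C/N$ outside one piece of
block $j$ and the later blocks. The later blocks have total mass at most
$Cn_{j+1}^{-2/3}\leq Cm_j$. Also $N^{-q}\leq Cm_j$, because $q(d-1)>d$. Hence
$\int|T_j^\pm|^q\dd\rho\leq Cm_j$. Multiplying both maps by $cm_j^{-1/q}$ gives
targets with $q$-th moments at most one, for which
\[
\norm{T_{\mu_j}-T_{\nu_j}}_2\geq cm_j^{\frac12-\frac1q},\qquad
W_2(\mu_j,\nu_j)\leq m_j^{\frac1{2\alpha}-\frac1q+o(1)}.
\]
The ratio of these exponents tends to $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lp}]
Let $p'=p/(p-1)$. Arrange the blocks as above with $k=\infty$, so that their
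union is bounded, but take
\[
L=\frac n{\log n},\qquad K=\frac{N^{1+p'}}L\geq N\log n.
\]
In block $j$, the images of $P_1,\dots,P_{N-1}$ have volume
$v_j=(2\eta)^d2^{-jd}/(N\log n)$. The images of $P_0$ and $P_N$ have volume
$N^{1-p'}v_j$. Give each piece the mass $m_j=c_0v_j$, with $c_0$ a normalizing
constant. If $p=\infty$, the density $f$ is constant on the blocks. If
$p<\infty$, then $(p-1)(p'-1)=1$, so block $j$ contributes at most
$3c_0^pNv_j\leq3c_0^p2^{-jd}$ to $\int f^p\dd x$. In both cases
$f\in L^p(\R^d)$. By \eqref{eq:rates},
\[
\norm{T_{\mu_j}-T_{\nu_j}}_2\geq N^{-1/2+o(1)},\qquad
W_\infty(\mu_j,\nu_j)\leq N^{-1-p'}.
\]
This excludes exponents above $1/(2+2p')=(p-1)/(4p-2)$.
\end{proof}

\end{document}
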